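# Exchange modules by division: a short proof of the Kang–Kashiwara–Kim–Oh theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kang, Kashiwara, Kim and Oh proved that the determinantial modules of a reduced word form an admissible seed of $\mathcal C_w$. We give a short proof in which the mutated modules are not constructed. A division lemma shows that, if a cluster variable divides its exchange binomial but not the two monomials, then the quotient is the class of a simple module. Divisibility need only be checked at $q=1$, where it follows from a $2\times2$ determinant identity.

## 1. The theorem

### Setting

We use the conventions of [II]. Let $\mathfrak g$ be a Kac–Moody algebra with symmetric Cartan matrix $(a_{ij})_{i,j\in I}$. Let $R$ be its symmetric KLR algebra over a field of characteristic $0$. Modules are graded and finite-dimensional. We write $\circ$ for convolution, $q$ for the grading shift, and $M\diamond N$ for the head of $M\circ N$. A simple module $M$ is *real* if $M\circ M$ is simple. It then *commutes* with a simple module $N$ if $M\circ N$ is simple.

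Fix a reduced expression $w=s_{i_1}\cdots s_{i_r}$, and put
$$u_k=s_{i_1}\cdots s_{i_k},\qquad \beta_k=u_{k-1}\alpha_{i_k}.$$
Let $k^-(j)$ be the largest $t<k$ with $i_t=j$, or $0$ if there is none, and put $k_-=k^-(i_k)$. Let $k_+$ be the smallest $t>k$ with $i_t=i_k$, or $r+1$ if there is none. The index $k$ is *exchangeable* if $k_+\le r$.

Form the quiver on $\{1,\dots,r\}$ with $|a_{i_si_t}|$ arrows $s\to t$ when $s<t<s_+<t_+$, and one arrow $s\to s_-$ when $s_->0$. For exchangeable $k$ put $b_{tk}=\#(t\to k)-\#(k\to t)$. This defines $\widetilde B$.

The following standard facts set up the theorem.

* **(S1)** The Grothendieck ring $K_q$ of $R$-modules is the integral form of the domain $A_q(\mathfrak n)$. The classes $[S]$ of self-dual simple modules form the upper global basis [KL, R, VV]. This basis contains the quantum minors $D(u\lambda,\lambda)$, for $u\in W$ and $\lambda$ dominant [Ki, §6].
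* **(S2)** The subalgebra $A_q(\mathfrak n(w))$ has a basis of ordered monomials in the $r$ minors $D(u_k\varpi_{i_k},u_{k-1}\varpi_{i_k})$. It is also spanned by a subset of the upper global basis [Ki, §4; GLS2]. The category $\mathcal C_w$ consists of the modules whose classes lie in it.
* **(S3)** The minors $D_k=D(u_k\varpi_{i_k},\varpi_{i_k})$ form a quantum seed in $A_q(\mathfrak n(w))$ [Ki, §6; GLS2, Prop. 10.1]. In particular, there are integers $\ell_{jt}$ with
$$D_jD_t=q^{\ell_{jt}}D_tD_j,\qquad \sum_t\ell_{jt}b_{tk}=2\delta_{jk}.\tag{1}$$

Let $M_k$ be the self-dual simple module with class $D_k$. The following is the Main Theorem of [II]. The integer $\widetilde\Lambda$ is recalled in §2.

**Theorem 1.** *The pair $(\{M_k\},\widetilde B)$ is admissible in $\mathcal C_w$. That is, the $M_k$ are real and commute pairwise, and for each exchangeable $k$ there is a self-dual simple $N\in\mathcal C_w$ that commutes with all $M_j$, $j\ne k$, and fits into exact sequences*
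$$\begin{aligned}
0\to qM^+\to q^{\widetilde\Lambda(M_k,N)}M_k\circ N\to M^-\to0,\\
0\to qM^-\to q^{\widetilde\Lambda(N,M_k)}N\circ M_k\to M^+\to0.
\end{aligned}\tag{2}$$
*Here $b_t^\pm=\max(\pm b_{tk},0)$, and $M^\pm=\bigodot_tM_t^{\odot b_t^\pm}$ is the self-dual shift of the convolution product of the $M_t^{\circ b_t^\pm}$.*

As explained in [II], this theorem, [I, Thm. 6.3, Cor. 6.4] and [GLS2, Thm. 12.3] together show that $\mathcal C_w$ is a monoidal categorification of $A_{q^{1/2}}(\mathfrak n(w))$.

### Previous work

The proof in [II], published in [KKKO, §§8–11], constructs $N$ as the head of an explicit convolution product. To verify (2), it uses the global bases of $A_q(\mathfrak g)$ and of the modified quantum group, a bicrystal embedding between them, quantum T-systems, a generalized T-system, and epimorphisms between products of determinantial modules.

Later work extends the result in several directions.

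* Kashiwara and Kim [KK] construct explicit exchange sequences for more general seeds, indexed by $i$-boxes.
* Qin [Q] proves that cluster monomials are dual canonical in all symmetrizable types, using triangular bases and twist automorphisms. McNamara [Mc] obtains this from [KKKO] by folding.
* Sakamoto [Sa] uses the subsequently developed theory of Laurent families to show that every maximal commuting family of real prime modules in $\mathcal C_w$ underlies an admissible seed.

### What is new

Our contribution is the proof. Lemma 3 and Proposition 4 reduce admissibility to divisibility in a commutative polynomial ring, and §4 checks that divisibility directly. None of the constructions of [II] listed above is needed.

Besides (S1)–(S3) and textbook Lie theory, the proof of Theorem 1 uses only the general R-matrix facts of §2. These predate [II] and also underlie its proof. We do not assume that $A_q(\mathfrak n(w))$ or its classical limit is a cluster algebra.

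Section 6 is a supplement. It shows that the same division argument handles all later mutations.

## 2. R-matrices

For nonzero modules $M,N$ there is a nonzero renormalized R-matrix [KKK]
$$\mathbf r_{M,N}\colon q^{\Lambda(M,N)}M\circ N\to N\circ M.$$
Put
$$\widetilde\Lambda(M,N)=\tfrac12\bigl(\Lambda(M,N)+(\operatorname{wt}M,\operatorname{wt}N)\bigr),\qquad
\mathfrak d(M,N)=\tfrac12\bigl(\Lambda(M,N)+\Lambda(N,M)\bigr).$$

Let $M$ be real simple and $S$ simple. We use four facts.

* **(R1)** $\widetilde\Lambda(M,S)$ and $\widetilde\Lambda(S,M)$ are integers. The integer $\mathfrak d(M,S)$ is nonnegative, and it is zero exactly when $M\circ S$ is simple [I, §2].
* **(R2)** $M\diamond S$ is simple, and the image of $\mathbf r_{M,S}$ is $\operatorname{soc}(S\circ M)\simeq q^{\Lambda(M,S)}M\diamond S$. If $M$ and $S$ are self-dual, so is $q^{\widetilde\Lambda(M,S)}M\diamond S$. The same holds with $M$ and $S$ interchanged [HS, Thm. 3.2; I, §2].
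* **(R3)** The maps $S\mapsto M\diamond S$ and $S\mapsto S\diamond M$ are injective on simple modules up to shift [HS, Cor. 3.7 and its mirror image].
* **(R4)** We have $\Lambda(M,M\diamond S)=\Lambda(M,S)$, while $\Lambda(M,T)<\Lambda(M,S)$ for each composition factor $T$ of the radical of $M\circ S$. Likewise $\Lambda(S\diamond M,M)=\Lambda(S,M)$, while $\Lambda(T,M)<\Lambda(S,M)$ for each composition factor $T$ of the radical of $S\circ M$ [I, Thm. 3.1].

Since (R4) drives the argument, we recall its short proof. The map $\mathbf r_{M,T}$ is the lowest nonzero coefficient in $z$ of a map $R_{M_z,T}\colon M_z\circ T\to T\circ M_z$, where $\deg z=2$. The latter map is natural and multiplicative in $T$, and its degree depends only on the weights.

Put $\mathbf r=\mathbf r_{M,S}$. As $\mathbf r_{M,M}$ is a nonzero scalar, the lowest coefficient of $R_{M_z,M\circ S}$ is $M\circ\mathbf r$, up to a scalar. It induces a map $M\circ T\to T\circ M$ for each nonzero subquotient $T$ of $M\circ S$. Thus $\Lambda(M,T)\le\Lambda(M,S)$, with equality exactly when the induced map is nonzero.

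The induced map vanishes for subquotients of $\ker\mathbf r$, which is the radical. If it vanished for the head, we would have $M\circ\operatorname{im}\mathbf r\subset(\ker\mathbf r)\circ M$. The mirror image of [HS, Lemma 3.1] would then give a submodule $S'\subset S$ with $\operatorname{im}\mathbf r\subset S'\circ M$ and $M\circ S'\subset\ker\mathbf r$. Both $S'=0$ and $S'=S$ contradict $\mathbf r\neq0$. This proves the first half of (R4), and the second is symmetric.

**Lemma 2** (cf. [I, Cor. 3.4]). *Let $M$ be real simple and $S$ simple. If $[M][S]=q^c[S][M]$, then $\Lambda(M,S)=-c$ and $M$ commutes with $S$.*

*Proof.* By (R2) and the hypothesis, $q^{c+\Lambda(M,S)}M\diamond S$ is a composition factor of $M\circ S$. By (R4), no shift of the head occurs in the radical. Hence $\Lambda(M,S)=-c$. Symmetrically $\Lambda(S,M)=c$, so $\mathfrak d(M,S)=0$. ∎

## 3. The division lemma

Let $K=\mathbb Q\otimes_{\mathbb Z} K_q/(q-1)$, and write $|S|$ for the class of $S$ in $K$. The simple modules up to shift give a basis of $K$. By (S1), $K$ is the graded dual of $U(\mathfrak n)$. By the PBW theorem it is therefore a commutative polynomial ring in homogeneous variables.

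**Lemma 3.** *Let $M$ be real simple. Let $X,Y$ be simple modules commuting with $M$, with $\Lambda(M,X)=\Lambda(M,Y)+2$. Suppose that $|M|$ divides $|X|+|Y|$ in $K$ but does not divide $|X|$.*

*Then $|X|+|Y|=|M|\,|N|$ for a simple module $N$. Moreover $\mathfrak d(M,N)=1$, and up to shift $M\diamond N\simeq X$ and $N\diamond M\simeq Y$.*

*Proof.* We ignore shifts. Write $|M|\,g=|X|+|Y|$ with $g=\sum_Sc_S|S|$ and $c_S\in\mathbb Q$. The modules $X$ and $Y$ have the same weight, since otherwise $|M|$ would divide $|X|$. So $g$ is homogeneous.

Put $\phi(S)=\Lambda(M,S)$ and $\psi(S)=\Lambda(S,M)$. Define the *$\phi$-leading part* of a nonzero element of $K$ to be the sum of its nonzero terms with the largest value of $\phi$. Define the $\psi$-leading part in the same way.

By (R4), the $\phi$-leading part of $|M|\,g$ is obtained from that of $g$ by replacing each $S$ with $M\diamond S$. No cancellation occurs, by (R3). Since $K$ is commutative, the same holds for $\psi$ and $S\diamond M$.

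We have $\psi=-\phi$ on $X$ and $Y$. So $|X|+|Y|$ has $\phi$-leading part $|X|$ and $\psi$-leading part $|Y|$. Hence the $\phi$- and $\psi$-leading parts of $g$ are single simple classes $|N|$ and $|N'|$, each with coefficient $1$, and
$$M\diamond N\simeq X,\qquad N'\diamond M\simeq Y,\qquad \phi(N)+\psi(N')=\phi(X)-\phi(Y)=2.$$

The module $M\circ N$ is not simple, because $|M|$ does not divide $|X|$. By (R1), $\phi(N)+\psi(N)\ge2$, that is, $\psi(N)\ge\psi(N')$. Therefore $N=N'$ and $\mathfrak d(M,N)=1$.

Suppose another simple module $S$ occurred in $g$. By the parity statement in (R1), we would have $\phi(S)\le\phi(N)-2$ and $\psi(S)\le\psi(N)-2$. Then $\mathfrak d(M,S)\le-1$, which is impossible. So $g=|N|$. ∎

Leading parts for $\Lambda$ are used in [I, §3] to study $q$-commutation. The point here is that the two leading parts coincide, which leaves no room for other terms.

**Proposition 4.** *Let $M_1,\dots,M_r$ be any self-dual real simple modules whose classes satisfy (1) for some matrices $(\ell_{jt})$ and $(b_{tk})$. Then every convolution product of them is simple.*

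*Fix an exchangeable $k$, and put $x_t=|M_t|$ and $x^\pm=\prod_tx_t^{b_t^\pm}$. Suppose that, in $K$,*
$$x_k\mid x^++x^-\qquad\text{and}\qquad x_k\nmid x^-.\tag{3}$$
*Then there is a self-dual simple module $N$ that satisfies (2) and commutes with all $M_j$, $j\ne k$.*

*Proof.* The first assertion follows from Lemma 2 by induction on the number of factors. Put $M=M_k$. Lemma 2 also gives $\Lambda(M,M^\pm)=-\sum_t\ell_{kt}b_t^\pm$. So (1) yields $\Lambda(M,M^-)=\Lambda(M,M^+)+2$.

Apply Lemma 3 with $X=M^-$ and $Y=M^+$, and shift $N$ to be self-dual. The self-duality statement in (R2) gives
$$q^{\widetilde\Lambda(M,N)}M\diamond N\simeq M^-,\qquad q^{\widetilde\Lambda(N,M)}N\diamond M\simeq M^+.$$
Thus $q^{\widetilde\Lambda(M,N)}M\circ N$ has length two and head $M^-$. By (R2), its socle is $q^eM^+$ with
$$e=\widetilde\Lambda(M,N)+\Lambda(N,M)-\widetilde\Lambda(N,M)=\mathfrak d(M,N)=1.$$
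This is the first sequence in (2). The second is symmetric.

Let $j\ne k$. By (1), $[M_j]$ $q$-commutes with $[M^+]$ and $[M^-]$ with the same exponent. By (2), it therefore $q$-commutes with $[M][N]$. It also $q$-commutes with $[M]$, and $K_q$ is a domain, so it $q$-commutes with $[N]$. By Lemma 2, $M_j$ commutes with $N$. ∎

## 4. The computation at $q=1$

The results of this section are classical, and we include full proofs. Identity (5) is a case of [FZ1, Thm. 1.17], and deriving exchange relations from such identities follows [BFZ]. Primality of the $x_k$ is also known from [GLS3].

Let $V(\lambda)$ be the irreducible $\mathfrak g$-module with dominant highest weight $\lambda$ and highest vector $v_\lambda$. Normalize its contravariant form by $(v_\lambda,v_\lambda)=1$, and give tensor products the product form. For vectors $v',v$, define $c_{v',v}\in K$ by $c_{v',v}(\xi)=(v',\xi v)$ for $\xi\in U(\mathfrak n)$.

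Define $\partial_i\colon K\to K$ by $(\partial_ig)(\xi)=g(e_i\xi)$. The $\partial_i$ are locally nilpotent derivations with common kernel $\mathbb Q$. We have
$$c_{v_1',v_1}\,c_{v_2',v_2}=c_{v_1'\otimes v_2',\,v_1\otimes v_2},\qquad \partial_ic_{v',v}=c_{f_iv',v}.$$

For $u\in W$, let $\bar u$ be the product of the operators $\bar s_i=\exp(-e_i)\exp(f_i)\exp(-e_i)$ along a reduced word. It acts diagonally on tensor products. The quantum minor $D(u\lambda,u'\lambda)$ specializes to $c_{\bar u'v_\lambda,\bar uv_\lambda}$.

Put $\Delta(u,\lambda)=c_{v_\lambda,\bar uv_\lambda}$, which depends on $\lambda$ only through the numbers $\langle h_j,\lambda\rangle$. Set $x_k=|M_k|$ and $x_0=1$. Since $\bar s_l$ fixes $v_{\varpi_j}$ for $l\ne j$,
$$x_k=\Delta(u_k,\varpi_{i_k}),\qquad \Delta(u_{k-1},\varpi_j)=x_{k^-(j)}.$$

A highest weight vector $v$ of weight $\nu$ in $V(\lambda)\otimes V(\mu)$ generates a copy of $V(\nu)$. Hence $c_{v,\bar uv}=(v,v)\,\Delta(u,\nu)$. We apply this twice. First, $v=v_\lambda\otimes v_\mu$ gives
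$$\Delta(u,\lambda)\Delta(u,\mu)=\Delta(u,\lambda+\mu).\tag{4}$$

Second, let $i=i_k$, $u=u_{k-1}$, $p=v_{\varpi_i}$ and $p'=f_ip=\bar s_ip$. Then $v=p\otimes p'-p'\otimes p$ is a highest weight vector of weight $2\varpi_i-\alpha_i$, with $(v,v)=2$. We have $c_{p,\bar up}=x_{k_-}$ and $c_{p,\bar up'}=x_k$. Expanding $c_{v,\bar uv}$ and using (4) gives
$$x_{k_-}\,\partial_ix_k-x_k\,\partial_ix_{k_-}=P_k,\qquad\text{where } P_k=\prod_{j\ne i}x_{k^-(j)}^{-a_{ij}}.\tag{5}$$

**Lemma 5.** *The elements $x_1,\dots,x_r$ are pairwise non-associate primes of $K$.*

*Proof.* For $g\ne0$, put $\deg g=\sum_j\max\{n:\partial_j^ng\ne0\}$. By the Leibniz rule, $\deg$ is additive on products. It vanishes only on constants.

The element $x_k$ is nonzero because $V(\varpi_{i_k})$ is irreducible. Its weight is $-\sum_{t\le k,\ i_t=i_k}\beta_t\ne0$, so it is not constant. With $i$ and $p$ as above, $f_i^2p=0$ and $f_jp=0$ for $j\ne i$. Hence $\deg x_k=1$. So $x_k$ is irreducible, and therefore prime in the polynomial ring $K$.

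Finally, $i_k$ is the only index $j$ with $\partial_jx_k\ne0$, and the $x_k$ with a given $i_k$ have distinct weights. ∎

**Lemma 6.** *Condition (3) holds for every exchangeable $k$.*

*Proof.* Let $i=i_k$. Eliminating $\partial_ix_k$ from the identities (5) for $k$ and $k_+$ gives
$$x_k\,\bigl(x_{k_-}\partial_ix_{k_+}-x_{k_+}\partial_ix_{k_-}\bigr)=x_{k_+}P_k+x_{k_-}P_{k_+}.\tag{6}$$
Let $I_k=\{i_t:k<t<k_+\}$. The definition of the quiver gives
$$x^+=x_{k_+}\prod_{j\in I_k}x_{k^-(j)}^{-a_{ij}},\qquad x^-=x_{k_-}\prod_{j\in I_k}x_{(k_+)^-(j)}^{-a_{ij}}.$$
For $j\notin I_k\cup\{i\}$ we have $k^-(j)=(k_+)^-(j)$. So the right side of (6) equals $C\,(x^++x^-)$, where
$$C=\prod_{j\notin I_k\cup\{i\}}x_{k^-(j)}^{-a_{ij}}.$$
Both $C$ and $x^-$ are monomials in the $x_t$ with $t\ne k$. Now (3) follows from Lemma 5. ∎

Let $K_w\subset K$ be the subring spanned by the classes of the simple objects of $\mathcal C_w$.

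**Lemma 7.** *Every divisor in $K$ of a nonzero element of $K_w$ lies in $K_w$.*

*Proof.* With $i,u,p,p'$ as in (5), the $k$-th generator in (S2) specializes to $y_k=c_{\bar up,\bar up'}\in K_w$. Its value on the root vector $\bar ue_i\bar u^{-1}\in\mathfrak n$ is $(\bar up,\bar up)\ne0$.

Let $\mathfrak m$ be the augmentation ideal of $K$. Elements of $\mathfrak m^2$ vanish on $\mathfrak n$, and the $y_k$ have distinct weights $-\beta_k$. So the $y_k$ are linearly independent modulo $\mathfrak m^2$. They therefore extend to a system of homogeneous polynomial generators of $K$.

By (S2), the weight spaces of $K_w$ and of $\mathbb Q[y_1,\dots,y_r]$ have the same dimensions, so these two rings are equal. Thus $K$ is a polynomial ring over $K_w$, and the claim follows. ∎

## 5. Proof of Theorem 1

By (4), $|M_k\circ M_k|=\Delta(u_k,2\varpi_{i_k})$. This is the class of a simple module by (S1), so $M_k$ is real.

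By (S3) and Lemma 6, Proposition 4 applies. It gives every assertion except $N\in\mathcal C_w$. But $|N|$ divides $x^++x^-\in K_w$, so $|N|\in K_w$ by Lemma 7. Simple classes are linearly independent, so $N\in\mathcal C_w$. ∎

## 6. Supplement: all mutations

Proposition 4 also replaces the inductive construction of exchange sequences in [I, Thm. 6.3]. In this section only, we use three further results.

* $K_w$ is the classical cluster algebra over $\mathbb Q$ with initial seed $(\{x_k\},\widetilde B)$ and non-inverted frozen variables [GLS1].
* Its elements are Laurent polynomials in every cluster [FZ2].
* Mutation of quantum seeds preserves relations of the form (1) [BZ].

For a self-dual simple module $S$, put $\langle S\rangle=q^{-(\operatorname{wt}S,\operatorname{wt}S)/4}[S]$.

**Theorem 8.** *Every quantum seed obtained by mutations from $(\{\langle M_k\rangle\},(\ell_{jt}),\widetilde B)$ comes, via $S\mapsto\langle S\rangle$, from an admissible pair in $\mathcal C_w$. In particular, every quantum cluster monomial belongs to the upper global basis up to a power of $q^{1/2}$.*

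*Proof.* We induct along a sequence of mutations. Suppose that the current quantum and classical clusters are $X_j=\langle M_j\rangle$ and $x_j=|M_j|$, where the $M_j$ now denote some self-dual real simple modules in $\mathcal C_w$. Fix an exchangeable $k$.

*Admissibility.* We have $x_kx_k'=x^++x^-$ with $x_k'\in K_w$, and $x^+\neq x^-$ by (1). The element
$$x^-/x_k=x^-x_k'/(x^++x^-)$$
is not a Laurent polynomial in the mutated cluster. So it is not in $K_w$, and by Lemma 7 it is not in $K$. Thus (3) holds. Proposition 4 gives the required module $N$. It has $|N|=x_k'$, so it lies in $\mathcal C_w$.

*The module $N$ is real.* The modules $M^\pm\circ N$ are simple, by repeated use of Lemma 2. Hence $M_k\circ N\circ N$ has length two. Suppose $N\circ N$ is not simple. Then it has exactly two composition factors, and one of them, say $S$, satisfies $M_k\circ S\simeq M^-\circ N$ up to shift. As $M_k\circ S$ is simple, $[M_k]$ $q$-commutes with $[S]$. It then $q$-commutes with $[M^-][N]$, and so with $[N]$. Lemma 2 now contradicts (2).

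*The class $\langle N\rangle$ is the mutated quantum variable.* Duality satisfies $(S\circ T)^*\simeq q^{(\operatorname{wt}S,\operatorname{wt}T)}T^*\circ S^*$ [I, §1]. Hence the additive map that inverts $q^{1/2}$ and fixes every $\langle S\rangle$ is an anti-automorphism. Extended to fractions, it fixes the normalized Laurent monomials $X^{\mathbf a}$ of [BZ]. By (2),
$$\langle N\rangle=q^{c}X^{b^+-\mathbf e_k}+q^{c'}X^{b^--\mathbf e_k}$$
for some $c,c'\in\frac12\mathbb Z$, where $\mathbf e_k$ is the $k$-th unit vector. Invariance forces $c=c'=0$, which is the quantum mutation rule.

This completes the induction. The last assertion follows from the first part of Proposition 4 and (S1). ∎
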